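\documentclass[prl,amssymb,amsmath,preprint]{revtex4-1}
\begin{document}
\title{Scale invariance of the stretched mechanical response in elastically coupled models of supercooled liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of a supercooled liquid find the same Cole-Davidson exponent in frozen cavities as in the bulk, whereas simulations of smaller samples find larger and widely scattered exponents. We prove that the exponent of the mean spectrum is exactly independent of size in a wide class of linear viscoelastic networks, including a three-dimensional lattice of Maxwell elements. The error bounds hold uniformly from the smallest cavity to the infinite system. We also obtain the size dependence of the relaxation time and the limiting distribution of the exponent of individual regions. For Maxwell elements this distribution is biased upward, and it becomes sharp only in large regions. The frequency dependence of the fluctuations reveals whether the elements themselves are stretched. In a mean field network, size independence of the entire spectrum singles out one family of relaxation laws, which has both asymptotic slopes of the Cole-Davidson form.
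\end{abstract}
\maketitle

The mechanical loss peak of a liquid close to its glass transition is broad and asymmetric. It is often represented by the Cole-Davidson form \cite{DC}
\begin{equation}
G^*=G'+iG''=G_\infty\left[1-(1+i\omega\tau)^{-\beta}\right],\qquad 0<\beta<1,
\label{cd}
\end{equation}
whose high frequency wing decays as $\omega^{-\beta}$. The broadening may reflect a spread of times among parts of the liquid that each relax exponentially, or it may belong to every part \cite{Ediger,Richert}. To separate these pictures, one needs to know how the spectrum depends on the volume in which it is measured.

Shang, Rottler, Guan and Barrat \cite{Shang} addressed this question by shearing spheres of a Lennard-Jones liquid inside a frozen matrix. For radii $5\le r_c\le15$ they found the bulk exponent, $\beta\simeq0.30$, and a relaxation time that grows under confinement, which they attributed to shoving \cite{Dyre}. From the collapse of the distributions of $\omega^\beta G''/G'$ they inferred that individual regions share this exponent. Later simulations found that both local stretching and heterogeneity contribute \cite{DiazVela,Berthier}. In samples of 111 particles, Berthier obtained broadly distributed exponents, typically above the bulk value, and suggested that the larger size of the cavities might explain the disagreement \cite{Berthier}. On the theoretical side, elastically coupled Maxwell elements have been treated by finite elements \cite{Masurel} and in the coherent potential approximation (CPA) \cite{Schirmacher}, where the wing was seen to approach a simple average over the elements.

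However, to our knowledge the size independence of $\beta$ has not been derived, and no theory says when it extends to individual regions. In this work we answer both questions for networks whose elements have arbitrary relaxation spectra. This also carries out, for the wing of the spectrum, the coarse graining of complex elements proposed at the end of Ref.~\cite{Shang}. All results are analytical, and the proofs are given in the Supplementary Material (SM).

We consider nodes joined by linear elements, without inertia. With $s=i\omega$, element $i$ has the complex stiffness $k_ig_i(s)$, where
\begin{equation}
g_i=1-d_i,\qquad d_i(s)=\int\frac{\mu_i(d\tau)}{1+s\tau},\qquad y_i=\frac{g_i}{d_i}.
\end{equation}
Here $\mu_i$ is a probability distribution on $0<\tau\le\infty$, not concentrated at infinity. A Maxwell element has $y_i=s\tau_i$, and a Cole-Davidson element has $d_i=(1+s\tau_i)^{-\beta}$. The $\mu_i$ are random and independent, and $\langle\cdot\rangle$ denotes the average over them. Their laws may depend on $i$ and on the region.

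The nodes of a finite region are free, and all others follow the imposed shear affinely. We scale stresses and strains so that each element has unit instantaneous modulus. A self-stress is a set of element stresses that exerts no force on any free node. Let $P$ be the orthogonal projector on self-stresses and $a$ the vector of affine strains. The stress just after a unit step of shear is $b=Pa$, which we assume to be nonzero. We define
\begin{equation}
\Delta=1-\frac{G^*}{G_\infty},\qquad p_i=P_{ii},\qquad w_i=\frac{b_i^2}{|b|^2},\qquad N=\frac1{\max_iw_i}.
\end{equation}
Thus $w_i$ is the share of the elastic energy held by element $i$, $N$ is the effective number of loaded elements, and $1-p_i$ plays the role of the Eshelby factor \cite{Eshelby}.

Some hypothesis on the network is needed. A chain of Maxwell elements in series, for example, has a single relaxation time however the $\tau_i$ are distributed. We treat two classes.

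(A) The network, its dimension and the region are arbitrary, and $|g_i|\ge\kappa>0$ above some fixed frequency. This covers elements with a residual or slowly relaxing stiffness, and Cole-Davidson elements whose times are bounded below.

(B) The network is the fcc lattice with central nearest neighbor bonds, and the $k_i$ lie between two positive bounds. The region is a finite union of cubic unit cells whose exterior is connected through faces, and the nodes of exterior cells are frozen. The elements are unrestricted, so the system may flow like a liquid.

Let $\epsilon=\max_i\langle|d_i(i\omega)|\rangle$, which is small in the wing. Our central result is that in class (B) at every frequency, and in class (A) wherever its hypothesis holds,
\begin{align}
\Big|\langle\Delta\rangle-\sum_iw_i\Big\langle\frac1{p_i+y_i}\Big\rangle\Big|&\le C\epsilon^2,\label{mean}\\
\Big\langle\Big|\Delta-\sum_i\frac{w_i}{p_i+y_i}\Big|\Big\rangle&\le C\epsilon\,(\epsilon+N^{-1/2}).\label{single}
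\end{align}
The constant $C$ depends only on $\kappa$ in class (A), and only on $k_{\max}/k_{\min}$ in class (B). It does not depend on the size or shape of the region, so the bounds persist in the bulk limit. The sums have the form of a dilute inclusion expansion, which has been proved for the bulk coefficients of uniformly elliptic media \cite{Mourrat,DG}. Here we control it in every cavity, at complex stiffness, and in class (B) for elements that lose their stiffness completely.

Suppose first that the elements are identically distributed, with a mean spectrum $D(s)=\langle d_i\rangle=(1+s\tau_0)^{-\beta}$. The stretching may come from a spread of Maxwell times, from each element separately, or from any combination of the two. Writing $D''=-\mathrm{Im}\,D$, we find that for every region and at \emph{all} frequencies
\begin{equation}
\frac1{C'}\le\frac{\langle G''(\omega)\rangle}{G_\infty D''(\omega)}\le C',
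\label{all}
\end{equation}
with $C'$ independent of the region. The mean loss therefore rises as $\omega$ and falls as $\omega^{-\beta}$, with exactly the same $\beta$ at every size. In class (A), even independence can be dropped for the magnitude of the wing, since every realization obeys
\begin{equation}
\frac12\sum_iw_i|d_i|\le|\Delta|\le\frac{\sqrt2}{\kappa}\sum_iw_i|d_i|.
\label{corr}
\end{equation}
The exponent of $\langle|\Delta|\rangle$ is thus unaffected by spatial correlations of any range.

Equation~\eqref{mean} also fixes the relaxation time $\tau$ of the region, defined by $\langle\Delta\rangle\simeq(s\tau)^{-\beta}$ at high frequency. We compare two cases, with identically distributed elements in each. In the intrinsic case they are Cole-Davidson elements with exponent $\beta$ and finite $\langle\tau_i^{-\beta}\rangle$. In the heterogeneous case they are Maxwell elements in class (B), with $D=(1+s\tau_0)^{-\beta}$. Then, uniformly in the region,
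\begin{equation}
\tau^{-\beta}=\langle\tau_i^{-\beta}\rangle\quad\text{(intrinsic)},\qquad
\tau^{-\beta}=\tau_0^{-\beta}\sum_iw_i\,p_i^{\beta-1}\quad\text{(heterogeneous)}.
\label{tau}
\end{equation}
Shoving can be included by multiplying the times of element $i$ by a factor $\theta_i$ that depends on the confinement and stays between two positive bounds. This weights its contribution by $\theta_i^{-\beta}$ and leaves $\beta$ unchanged.

Without such factors, confinement has no effect on $\tau$ in the intrinsic case, but it slows the heterogeneous one. Take a cube of $L\ge2$ cells per side, with equal $k_i$, sheared along its axes. A fraction $\phi=(4L-1)/[L(2L+1)]$ of its bonds ends on the matrix, and
\begin{equation}
\Big[1-\big(1-2^{\beta-1}\big)\frac\phi2\Big]^{-1/\beta}\le\frac{\tau(L)}{\tau(\infty)}\le\Big(1+\frac\phi2\Big)^{(1-\beta)/\beta}.
\label{size}
\end{equation}
The slowdown is therefore exactly of order $1/L$. The cube $L=6$ has 665 free nodes, close to the smallest region of Ref.~\cite{Shang}, and for $\beta=0.3$ the ratio lies between $1.21$ and $1.38$. Within this model, any larger slowdown requires a change in the local barriers.

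We now turn to individual regions. With $\epsilon_2=\max_i\langle|d_i|^2\rangle\le\epsilon$, Eqs.~\eqref{mean} and \eqref{single} give
\begin{equation}
\big\langle|\Delta-\langle\Delta\rangle|\big\rangle\le C\big(\epsilon^2+\sqrt{\epsilon_2/N}\big).
\label{self}
\end{equation}
A single region thus follows the mean wing throughout the window $1\ll\omega\tau_0\ll N^{1/\beta}$, even when all its elements are exponential. For $N=100$ and $\beta=0.3$, the two ends of this window are more than six decades apart. A stretched spectrum in one region is therefore no evidence that its elements are stretched.

The fluctuations do carry this information. In the intrinsic case every finite region satisfies
\begin{equation}
\omega^\beta\,\frac{G''}{G'}\longrightarrow\sin\frac{\pi\beta}2\,\sum_iw_i\tau_i^{-\beta}\qquad(\omega\to\infty),
\label{collapse}
\end{equation}
which is the collapse reported in Ref.~\cite{Shang}. For the heterogeneous case we take the cubes above and let $L$ and $\omega$ grow at fixed
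\[
\nu=N\,\mathrm{Prob}(2\omega\tau_i<1)\propto N\omega^{-\beta},
\]
the mean number of loaded elements that have time to relax. Then $NG''/2G_\infty$ converges in distribution to
\begin{equation}
\mathcal L=\sum_k\frac{u_k}{1+u_k^2},
\label{poisson}
\end{equation}
where the $u_k$ are Poisson points with mean number $\nu u^\beta$ below $u$. The local exponent $\beta_{\rm loc}=-\partial\ln G''/\partial\ln\omega$ converges jointly with it. In this limit, $\langle\beta_{\rm loc}\rangle>\beta$ for every $\nu$, and $\beta_{\rm loc}\to1$ as $\nu\to0$. As $\nu\to\infty$, $\beta_{\rm loc}$ becomes Gaussian around $\beta$ with variance $\sigma_\beta^2$. The two widths are
\begin{equation}
\frac{\mathrm{Var}\,\mathcal L}{\langle\mathcal L\rangle^2}=\frac{\cos^2(\pi\beta/2)}{\pi\nu\sin(\pi\beta/2)},\qquad
\sigma_\beta^2=\frac{2+\beta^2}{6}\,\frac{\mathrm{Var}\,\mathcal L}{\langle\mathcal L\rangle^2},
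\label{widths}
\end{equation}
where the first identity holds for all $\nu$.

A single model thus gives scattered exponents, biased upward, in small regions, and a sharp bulk exponent in large ones. These are the behaviors of Refs.~\cite{Berthier} and \cite{Shang}, although the first comparison is only qualitative because a different observable was used there. Moreover, the relative width of the loss grows as $\omega^{\beta/2}$, or by a factor $1.4$ per decade for $\beta=0.3$, whereas Eq.~\eqref{collapse} gives a constant. Fluctuations have long been used to detect heterogeneity \cite{Richert}. Equation~\eqref{widths} shows that they still do so when the probe contains many elastically interacting elements.

The shape of the peak itself can be obtained in a mean field network of the type used for vibrations near jamming \cite{Beltukov}. It has $M$ independent, identically distributed Maxwell elements with finite times, and $(1-p)M$ free coordinates, where $0<p<1$. The affine strains and the couplings between coordinates and strains are independent standard Gaussian numbers. Size enters only through $p$, which increases when coordinates are frozen. For $M\to\infty$ the modulus per element is given by the CPA \cite{Feng,Schirmacher}, with $G_\infty=p$. In terms of $\delta=G_\infty-G^*$ and the complex viscosity $\eta=G^*/s$, it takes the form
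\begin{equation}
\delta=D\Big(\frac{1-\delta}{\eta}\Big).
\label{master}
\end{equation}
Neither $p$ nor $s$ appears here. For any distribution of times, all sizes therefore obey one relation between $\delta$ and $\eta$, with no shift factors.

One may ask for more, namely that the curves $G^*/G_\infty$ for an interval of $p$ differ only by a shift of frequency. We find that this happens if and only if
\begin{equation}
1-\frac{G^*}{G_\infty}=\Big(\frac{G^*}{i\omega\tau G_\infty}\Big)^{\beta},\qquad \tau=\tau_0\,p^{(1-\beta)/\beta},
\label{law}
\end{equation}
for some $\tau_0>0$ and $0<\beta\le1$. Every $D$ with a wing $(s\tau_0)^{-\beta}$ leads to this law as $p\to0$. It has the same wing as Eq.~\eqref{cd}, and at low frequency it gives $G^*\simeq i\omega\tau G_\infty$ in place of $i\beta\omega\tau G_\infty$. In this network, size independence of the shape thus implies the Cole-Davidson asymmetry. Mathematically, the CPA is an operation of free probability \cite{Neu,Nica}, and the rates in Eq.~\eqref{law} follow a positive free stable law. The stability and attraction properties of these laws are known \cite{BV,BP}. What we add is their mechanical meaning, with a direct derivation.

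We have shown that elastic coarse graining preserves the stretching exponent at every scale in two broad classes of networks, and we have determined how it changes the relaxation time and the fluctuations. These statements concern linear elements whose spectra do not evolve during the measurement. They are not theorems about the Lennard-Jones liquid, and they omit facilitation and the finite lifetime of heterogeneities. The constants are not optimized, and we have made no fit to data. Equations~\eqref{widths}, \eqref{master} and \eqref{law} can, however, be tested with the measurements that frozen matrix spectroscopy already provides.

\newpage
\section{Supplementary Material}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

Until the last section we normalize $|b|=1$. A dot denotes the bilinear product and a dagger the Hermitian conjugate. The constant $C$ may change from line to line but never depends on the region.

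\section{Response of a region in a frozen matrix}

For unit shear the strains are $e=a+v$, where $v$ is produced by the free displacements, so that $Pv=0$. The stress $\sigma_i=g_ie_i$ satisfies $P\sigma=\sigma$. In terms of the inelastic strain $X_i=d_ie_i$, we have $\sigma=P(e-X)=b-PX$, and also $\sigma=yX$ with $y$ diagonal. The shear stress is proportional to $a\cdot\sigma=1-b\cdot X$. Hence
\begin{equation}
\Delta=b\cdot A^{-1}b,\qquad A=P+y.
\label{exact}
\end{equation}

For Maxwell elements, $X_i=\sigma_i/s\tau_i$ gives $G^*/G_\infty=b\cdot s(s+P\Gamma P)^{-1}b$, with $\Gamma=\mathrm{diag}(1/\tau_i)$. The response is therefore a mixture of Debye terms. If all $\tau_i\le\tau_0$, then $P\Gamma P\ge1/\tau_0$ on self-stresses, so no time in the mixture exceeds $\tau_0$. Both statements extend to general elements, which are limits of Maxwell branches in parallel.

At $s=i\omega$, $d_i$ lies in the lower half of the disk with diameter $[0,1]$. Thus $y_i=1/d_i-1$ is nonzero and lies in the closed first quadrant, and
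\begin{equation}
1\le(1+|y_i|)\,|d_i|\le\sqrt2 .
\label{dy}
\end{equation}
Let $B=P+|y|$, which is real and positive definite. Taking the real part of $e^{-i\pi/4}u^\dagger Au$ gives $|u^\dagger Au|\ge u^\dagger Bu/\sqrt2$, so $A$ is invertible. For $u=A^{-1}\xi$, the Cauchy-Schwarz inequality then gives $u^\dagger Bu\le2\,\xi^\dagger B^{-1}\xi$, and hence
\begin{equation}
|\xi\cdot A^{-1}\xi|\le\sqrt2\,\xi^\dagger B^{-1}\xi\le\sqrt2\Big(|\rho|^2+\sum_i\frac{|\xi_i-\rho_i|^2}{|y_i|}\Big)
\label{var}
\end{equation}
for every self-stress $\rho$. The second inequality follows by applying Cauchy-Schwarz to $\xi^\dagger u'=\rho^\dagger Pu'+(\xi-\rho)^\dagger u'$, with $u'=B^{-1}\xi$.

Taking $\xi=b$ and $\rho=0$ gives the upper bound in Eq.~\eqref{corr}, because $1/|y_i|\le|d_i|/\kappa$. For the lower bound, $b=AX$ gives $|\Delta|=|X^\dagger AX|\ge X^\dagger BX/\sqrt2$. Put $u_i=b_i/(1+|y_i|)$ and $Z=u\cdot b$. Since $P\le1$, we have $u^\dagger Bu\le Z$, and
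\[
Z^2=|u^\dagger AX|^2\le(u^\dagger Bu)(X^\dagger BX)\le Z\,X^\dagger BX .
\]
Thus $|\Delta|\ge Z/\sqrt2\ge\frac12\sum_iw_i|d_i|$ by Eq.~\eqref{dy}.

\section{Error bounds for an arbitrary network}

Let $t_i=1/(p_i+y_i)$. In both classes there is a constant $K$ such that
\begin{equation}
|d_i|\le|t_i|\le K|d_i|\le K .
\label{K}
\end{equation}
The first inequality holds because $p_i\le1$. In class (A), $|t_i|\le1/|y_i|$ gives $K=1/\kappa$. In class (B), $|p_i+y_i|\ge p_i|1+y_i|$, so it suffices to bound $p_i$ from below. Every fcc bond is a spoke of a planar hexagonal wheel, and tensions $+1$ on the rim and $-1$ on the spokes form a self-stress $\psi$. This remains true when bonds with two frozen ends are discarded. Since $\psi_i^2\le p_i|\psi|^2$, we may take $K=12k_{\max}/k_{\min}$.

Define $x_i=b_it_i$, $P'=P-\mathrm{diag}(p_i)$ and $\xi=P'x$. The matrix $P'$ has norm at most one, and $\sum_jP_{ij}^2=p_i\le1$. Because $P'$ has zero diagonal, $\xi_i$ is independent of element $i$. From $b=Ax-\xi$ and Eq.~\eqref{exact} we obtain the identity
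\begin{equation}
\Delta=\sum_iw_it_i-x\cdot P'x+\xi\cdot A^{-1}\xi .
\label{split}
\end{equation}

Write $x=\bar x+z$ with $\bar x=\langle x\rangle$. The $z_i$ are independent and centered. By Eq.~\eqref{K}, $|\bar x|\le K\epsilon$ and $\langle|z_i|^2\rangle\le K^2\epsilon w_i$, so that
\begin{align}
|\langle x\cdot P'x\rangle|&=|\bar x\cdot P'\bar x|\le K^2\epsilon^2,\nonumber\\
\langle|z\cdot P'\bar x|^2\rangle&=\sum_i\langle|z_i|^2\rangle\,|(P'\bar x)_i|^2\le K^4\epsilon^3/N,\nonumber\\
\langle|z\cdot P'z|^2\rangle&=2\sum_{i\ne j}P_{ij}^2\langle|z_i|^2\rangle\langle|z_j|^2\rangle\le2K^4\epsilon^2/N .
\end{align}
The second term of Eq.~\eqref{split} thus satisfies the bounds in Eqs.~\eqref{mean} and \eqref{single}. By Eq.~\eqref{var}, it remains to prove
\begin{equation}
\langle\xi^\dagger B^{-1}\xi\rangle\le C\epsilon^2 .
\label{goal}
\end{equation}
We have $\langle|\xi|^2\rangle\le|\bar x|^2+\sum_i\langle|z_i|^2\rangle\le2K^2\epsilon$, and so by independence
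\begin{equation}
\sum_i\langle|d_i|\,|\xi_i|^2\rangle\le2K^2\epsilon^2 .
\label{dxi}
\end{equation}
In class (A), Eq.~\eqref{var} with $\rho=0$ now gives Eq.~\eqref{goal}.

\section{Error bounds for the fcc lattice}

In class (B), $|y_i|$ can be arbitrarily small, and $\rho$ must be chosen to match $\xi$ on such bonds. The construction is a stress version of the extension method for perforated media \cite{JKO}. We may assume that $\epsilon$ is small. Otherwise Eqs.~\eqref{mean} and \eqref{single} are trivial, since $|\Delta|\le\sqrt2$ by Eq.~\eqref{var} with $\xi=\rho=b$.

Each closed cubic cell contains an octahedron and eight corner nodes, each tied to it by three noncoplanar bonds. The cell is therefore infinitesimally rigid. It can carry any load with zero resultant and moment, with tensions bounded by a constant times the load. Each bond lies in one or two cells.

Call a bond of the region fast if $|y_i|<1$. This implies $|d_i|>1/2$, so it has probability at most $2\epsilon$. Group the cells that contain fast bonds into clusters, two cells being linked if they touch, even at a corner. For a cluster $S$ with $n_S$ fast bonds, let $\hat S$ be $S$ together with all cells that cannot be joined to infinity by a face-to-face path avoiding $S$. The shell of $S$ consists of the cells outside $\hat S$ that touch $S$. A theorem of Kesten states that this shell is connected through faces \cite{Timar}.

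The shell contains no fast bond and has at most $52n_S$ cells. Because the eight cells around a corner are connected through faces, every cell outside $\hat S$ that touches $\hat S$ belongs to the shell. The sets $\hat S$ are nested or disjoint, and we keep only the maximal ones. Each fast bond then lies in exactly one $\hat S$.

We claim that any self-stress $\psi$ can be localized. That is, there is a self-stress $\psi^S$, supported on $\hat S$ and its shell and equal to $\psi$ on the fast bonds of $\hat S$, such that
\begin{equation}
|\psi^S|^2\le Cn_S^4\sum_{j\in\hat S}|\psi_j|^2 .
\label{loc}
\end{equation}
To construct it, keep $\psi$ on the bonds of $\hat S$ and set it to zero elsewhere. This leaves forces $f$ only on those free nodes that also belong to the shell. If $\hat S$ contains no frozen node, $f$ has zero resultant and moment, since it is produced by bond tensions. If $\hat S$ contains a frozen node, that node belongs to an exterior cell, which is joined to infinity through exterior cells. The shell then contains an exterior cell.

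Choose a spanning tree of the shell, rooted at an exterior cell in the second case, and remove its leaves one at a time. The load on a leaf is replaced by a statically equivalent load on the face shared with its parent, and the leaf carries the difference. The load that reaches the root is either balanced or acts only on frozen nodes. All lever arms are $O(n_S)$, so the added tensions are at most $Cn_S\sum|f|$. There are $O(n_S)$ shell bonds and loaded nodes, which gives Eq.~\eqref{loc}.

We now set $\rho=\sum_S\rho^S$. If $S$ has a single fast bond $i$, then $\hat S=S$, and $\rho^S$ is the localization of the self-stress $\psi_j=\xi_iP_{ji}/p_i$. It has $\rho^S_i=\xi_i$ and $|\rho^S|^2\le C|\xi_i|^2\le2C|d_i||\xi_i|^2$. If $n_S\ge2$, then $\rho^S$ is the localization of the self-stress $\zeta=Px-b=\xi-yx$. On the fast bonds of $\hat S$ this gives
\[
|\xi_j-\rho_j|^2/|y_j|=|y_j||x_j|^2\le K^2w_j .
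\]
On bonds that are not fast, $|\xi_j-\rho_j|^2/|y_j|\le4|d_j||\xi_j|^2+2|\rho_j|^2$. Each bond meets a bounded number of the $\rho^S$, so Eq.~\eqref{var} yields
\begin{equation}
\xi^\dagger B^{-1}\xi\le C\sum_i|d_i||\xi_i|^2+C\sum_{S:\,n_S\ge2}n_S^4\sum_{j\in\hat S}\big(|\zeta_j|^2+w_j\big).
\label{two}
\end{equation}
The first sum is controlled by Eq.~\eqref{dxi}.

For the second sum, call two bonds neighbors if they lie in equal or touching cells. The fast bonds of $S$ form a connected set $T$ of size $n=n_S$ in this graph of bounded degree, and $\hat S$ lies within a distance $Cn$ of $T$. At most $C^n$ connected sets of size $n$ lie within that distance of a given bond.

Fix $T$, and let $\zeta'$ be computed with independent copies of the elements in $T$. Then $\zeta'$ has the law of $\zeta$ and is independent of those elements, and $|\zeta_j-\zeta_j'|^2\le4K^2\sum_{l\in T}w_l$. Hence
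\begin{equation}
\big\langle\mathbf 1_{T\text{ fast}}\,|\zeta_j|^2\big\rangle\le(2\epsilon)^n\Big(2\langle|\zeta_j|^2\rangle+8K^2\sum_{l\in T}w_l\Big).
\end{equation}
We sum over $T$ and $j$, using $|\zeta|\le K+1$ and $\sum_lw_l=1$. The mean of the second sum in Eq.~\eqref{two} is at most $\sum_{n\ge2}(C\epsilon)^n\le C\epsilon^2$. This proves Eq.~\eqref{goal}, and completes the proof of Eqs.~\eqref{mean} and \eqref{single}.

\section{Mean spectrum and relaxation time}

Let $D=(1+s\tau_0)^{-\beta}$. Since $|d_i|\le\mathrm{Re}\,d_i-\mathrm{Im}\,d_i$, we have $\epsilon\le\sqrt2|D|$, which is $O(D'')$ at high frequency. Also $\mathrm{Im}\,t_i=|t_i/d_i|^2\,\mathrm{Im}\,d_i$. Equations~\eqref{mean} and \eqref{K} then give
\begin{equation}
D''-C\epsilon^2\le\langle G''\rangle/G_\infty\le K^2D''+C\epsilon^2 .
\end{equation}
The ratio in Eq.~\eqref{all} thus lies between $1/2$ and $K^2+1$ above a frequency $\omega_1$ that does not depend on the region.

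The mean of the $\mu_i$ is the Cole-Davidson distribution, with density $\pi^{-1}\sin(\pi\beta)\,\tau^{\beta-1}(\tau_0-\tau)^{-\beta}$ on $0<\tau<\tau_0$. Almost surely, therefore, no element has a time above $\tau_0$. Both $\langle G''\rangle/\omega G_\infty$ and $D''/\omega$ are mixtures of $\tau/(1+\omega^2\tau^2)$ with $\tau\le\tau_0$, so they decrease with $\omega$. For $\omega\le\omega_1$, both lie between $D''(\omega_1)/2\omega_1$ and $\tau_0$. This proves Eq.~\eqref{all}.

In the intrinsic case, $|t_i-d_i|=(1-p_i)|t_id_i|\le K|d_i|^2$ and $\omega^\beta|d_i|\le\tau_i^{-\beta}$. Dominated convergence gives $s^\beta\langle t_i\rangle\to\langle\tau_i^{-\beta}\rangle$, uniformly in $p_i$. In the heterogeneous case, $\langle t_i\rangle=D(s/p_i)/p_i\simeq p_i^{\beta-1}(s\tau_0)^{-\beta}$, uniformly for $p_i\ge1/K$. Since $\epsilon^2=O(\omega^{-2\beta})$ in both cases, Eq.~\eqref{tau} follows from Eq.~\eqref{mean}.

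A cube of side $L$ has $N_f=4L^3-6L^2+3L-1$ free nodes, and $M=24L^3-12L^2-12L$ bonds with at least one free end. Counting bond ends gives $12N_f=(2-\phi)M$, which yields the stated $\phi$. There is no floppy mode, so $\mathrm{Tr}\,P=M-3N_f$, and the average of the $p_i$ is $1/2+\phi/4$.

Freeing more nodes enlarges the space of compatible strains and can only decrease $p_i$. For equal $k_i$, its infimum over all finite sets of free nodes is the same for every bond, by symmetry. Bonds deep inside a large cube approach this infimum, and their average tends to $1/2$. Therefore $1/2\le p_i\le1$ in every region.

Under an $xy$ shear, opposite bonds at a node have equal affine strain, so $b=a$. The $N=M/3$ bonds parallel to the $xy$ plane have $w_i=1/N$, and the others have $w_i=0$. By cubic symmetry,
\begin{equation}
\sum_iw_i\,2p_i=1+\frac\phi2,\qquad\frac{\tau(L)}{\tau(\infty)}=\Big[\sum_iw_i(2p_i)^{\beta-1}\Big]^{-1/\beta}.
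\end{equation}
The function $x^{\beta-1}$ is convex on $[1,2]$. Jensen's inequality gives the upper bound in Eq.~\eqref{size}, and comparison with the chord gives the lower bound.

\section{Distribution of local spectra}

The variance of $\sum_iw_it_i$ is at most $K^2\epsilon_2/N$, and $\epsilon^2\le\epsilon_2$. Together with Eqs.~\eqref{mean} and \eqref{single}, this gives Eq.~\eqref{self}. In the intrinsic case $y_i\simeq(s\tau_i)^\beta$ diverges, so in a finite region $A^{-1}=y^{-1}+O(\omega^{-2\beta})$. This gives Eq.~\eqref{collapse}.

In the heterogeneous case at fixed $\nu$, the product $N\epsilon$ stays bounded. By Eq.~\eqref{single}, $N\Delta$ differs from the sum of the $t_i$ over loaded bonds by a term whose mean modulus vanishes. Replacing each $p_i$ by $1/2$ changes that sum by at most $4\sum(p_i-1/2)|d_i|^2$, whose mean is at most $N\epsilon\phi\to0$. What remains is $2\sum_j(1+iu_j)^{-1}$, with independent $u_j=2\omega\tau_j$.

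Now $N\,\mathrm{Prob}(u_j<u)$ tends to $\nu u^\beta$ and is bounded by $C\nu u^\beta$. The $u_j$ therefore converge to the stated Poisson process, and those above $U$ contribute $O(U^{\beta-1})$ on average. This proves Eq.~\eqref{poisson}, jointly at any fixed multiples of $\omega$. As functions of $s/\omega$, the $N\Delta$ are Debye mixtures with bounded $\langle|N\Delta(i\omega)|\rangle$. They form a tight family of analytic functions off the negative axis, so their derivatives converge too.

With $\ell(u)=u/(1+u^2)$ and $\chi(u)=-u\ell'/\ell=(u^2-1)/(u^2+1)$, the limiting exponent is
\begin{equation}
\beta_{\rm loc}=\frac1{\mathcal L}\sum_k\ell(u_k)\chi(u_k).
\end{equation}
As $\nu\to0$ the smallest $u_k$ diverges, and $\beta_{\rm loc}\to1$. Campbell's formulas for the mean and variance of a Poisson sum \cite{LP} give
\begin{equation}
\langle\mathcal L\rangle=\nu\beta\int_0^\infty\ell\,u^{\beta-1}du=\frac{\pi\nu\beta}{2\cos(\pi\beta/2)},\qquad
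\mathrm{Var}\,\mathcal L=\nu\beta\int_0^\infty\ell^2u^{\beta-1}du=\frac{\pi\nu\beta^2}{4\sin(\pi\beta/2)} .
\end{equation}

An integration by parts shows that $\sum_k\ell(\chi-\beta)$ has zero mean. By the central limit theorem it is Gaussian at large $\nu$, while $\mathcal L/\langle\mathcal L\rangle\to1$. Its variance is $\mathrm{Var}\,\mathcal L$ times the average of $(\chi-\beta)^2$ with weight $\ell^2u^{\beta-1}du$. Under this weight, $(1+\chi)/2$ has the beta distribution with parameters $1+\beta/2$ and $1-\beta/2$. Thus $\chi$ has mean $\beta/2$ and variance $(1-\beta^2/4)/3$, and the average equals $(2+\beta^2)/6$. This proves Eq.~\eqref{widths}.

For the bias, let $\Phi(h)=\langle\ln(1+h/\mathcal L)\rangle$. The event $\mathcal L<h$ requires the interval $1<u<1/(2h)$ to be empty, so $\Phi'(0)=\langle1/\mathcal L\rangle$ is finite. The Mecke formula \cite{LP} expresses the mean of a sum over Poisson points as an integral over the position of one added point. Applied to $\sum_k\ell/\mathcal L=1$ and to $\beta_{\rm loc}$, it gives
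\begin{align}
1&=\nu\beta\int_0^\infty\ell\,\Phi'(\ell)\,u^{\beta-1}du,\nonumber\\
\langle\beta_{\rm loc}\rangle&=-\nu\beta\int_0^\infty\ell'\,\Phi'(\ell)\,u^\beta du=\nu\beta^2\int_0^\infty\Phi(\ell)\,u^{\beta-1}du .
\end{align}
The function $\Phi$ is strictly concave and $\Phi(0)=0$, so $\Phi(\ell)>\ell\,\Phi'(\ell)$. Hence $\langle\beta_{\rm loc}\rangle>\beta$.

\section{Mean field network}

Let $q=1-p$. Let $Y$ be the $M\times(qM+1)$ Gaussian matrix whose first column is $a$ and whose other columns are the couplings. For real $s>0$, minimizing $M^{-1}\sum_ig_ie_i^2$ over the free coordinates gives $G^*=1/(W^{-1})_{11}$, with $W=Y^{T}gY/M$.

By the Marchenko-Pastur theorem in the form of Ref.~\cite{SB}, the normalized trace of $(W+h)^{-1}$, for $h>0$, converges almost surely to the positive solution $r$ of
\[
\frac1r=h+\Big\langle\frac{g}{1+qgr}\Big\rangle .
\]
Choose $g_0>0$ with $\mathrm{Prob}(g>g_0)>q$. The rows with $g_i>g_0$ form a Gaussian matrix whose ratio of columns to rows tends to some $q'<1$. The smallest eigenvalue of its normalized Gram matrix tends to $(1-\sqrt{q'})^2$ \cite{Smin}. The spectrum of $W$ thus stays away from zero, and we may let $h\to0$.

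By rotational invariance, $(W^{-1})_{11}$ has the law of the quadratic form of $W^{-1}$ on an independent random unit vector, so it concentrates on the normalized trace. Therefore $G^*$ converges in probability to the unique positive solution of
\begin{equation}
\Big\langle\frac{g}{G^*+qg}\Big\rangle=1 .
\end{equation}
Setting $g=1$ gives $G_\infty=p$. For $g=s\tau/(1+s\tau)$ the equation reads $\langle(1-\delta+\eta/\tau)^{-1}\rangle=1$. Multiplying by $1-\delta$ and subtracting from one gives Eq.~\eqref{master}. The moduli are Debye mixtures, so Vitali's theorem extends the convergence, and the equation, to $s=i\omega$.

On the positive axis, $D$ decreases analytically from $1$ to $0$. Equation~\eqref{master} is thus equivalent to
\begin{equation}
\eta=H(\delta)\equiv\frac{1-\delta}{D^{-1}(\delta)},\qquad\text{or}\qquad s=\frac{p\,(1-\Delta)}{H(p\Delta)},
\label{H}
\end{equation}
where $\Delta=\delta/p$ runs over $(0,1)$.

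Suppose that the spectra for an interval of $p$ differ only by a shift of frequency. Then $H(p\Delta)$ is a function of $p$ times a function of $\Delta$. Taking the mixed derivative of its logarithm with respect to $\ln p$ and $\ln\Delta$ shows that $\ln H$ is linear in $\ln\delta$ on an interval. By analyticity, $H=\tau_0\delta^\gamma$ on all of $(0,1)$. Since $sD(s)$ increases with $s$, we have $H(\delta)=O(\delta)$ at small $\delta$, so $\gamma=1/\beta$ with $0<\beta\le1$. Equation~\eqref{H} becomes
\begin{equation}
s\,\tau_0\,p^{(1-\beta)/\beta}=\frac{1-\Delta}{\Delta^{1/\beta}},
\label{fixed}
\end{equation}
which is Eq.~\eqref{law}. Conversely, this equation depends on $p$ only through a shift of frequency.

Finally, if $D\simeq(s\tau_0)^{-\beta}$ at large $s$, then $H\simeq\tau_0\delta^{1/\beta}$ at small $\delta$, and Eq.~\eqref{H} tends to Eq.~\eqref{fixed} as $p\to0$. The limit is a pointwise limit of Debye mixtures and decreases from $1$ to $0$, so it is itself a Debye mixture. Using it as $D$ gives $H=\tau_0\delta^{1/\beta}$ exactly. Equation~\eqref{law} is therefore realized by a distribution of Maxwell times for every $0<\beta\le1$.

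\end{document}
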